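\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1:}}
\DeclareMathOperator{\dist}{dist}

\title[Exponentially many solutions to the Allen--Cahn--Hilliard system]{Exponentially many solutions to the multiphasic Allen--Cahn--Hilliard system with a small volume constraint on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Allen--Cahn--Hilliard system with a small volume constraint has at least $\exp(\eps^{-n}|\log\eps|^{-C})$ pairwise noncongruent solutions, for all small $\eps$, on every closed connected Riemannian manifold of dimension $n\geqslant3$. The number of phases and the metric are arbitrary. The potential ranges over an open and dense set of smooth immiscible potentials, and every smooth scalar double-well potential is allowed. Apart from the logarithm, the bound is optimal for uniformly bounded and uniformly separated solutions. The solutions are chains of droplets placed along a fine stationary geodesic net. The main ingredient is a maximum-norm estimate for the elastic response of this net, which is uniform in the mesh size up to a logarithm.
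\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Phase transition energies with several wells are diffuse versions of the perimeter of a cluster, and one would like to count their critical points when the volumes are prescribed. Andrade, Conrado, Nardulli, Piccione and Resende \cite{ACNPR} bounded this number from below by topological invariants of the ambient manifold. We prove that, for a generic potential and up to a logarithm, it is at least exponential in the volume of the manifold measured at the scale of the interface.

Let $(M^n,g)$ be a closed connected Riemannian manifold of volume $|M|$. Given $\eps>0$ and $\mathbf v\in\R^m$, we look for $u\in C^\infty(M,\R^m)$ and $\Lambda\in\R^m$ such that
\begin{equation}\tag{$ACH$}\label{ACH}
-\eps\Delta_gu+\eps^{-1}\nabla W(u)=\Lambda\quad\text{on }M,\qquad\int_Mu=\mathbf v .
\end{equation}

\begin{definition}
Fix $\mathcal Z=\{p_1,\dots,p_N\}\subset\R^m$ with $N\geqslant2$ and $p_N=0$. Let $\mathcal W_N$ be the set of nonnegative $W\in C^\infty(\R^m)$ with zero set $\mathcal Z$, with $\nabla^2W>0$ on $\mathcal Z$, and with $\liminf_{|z|\to\infty}W(z)>0$.
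\begin{itemize}
\item Let $\omega_{ij}$ be the infimum of $\int W^{1/2}(\gamma)|\gamma'|$ over the curves in $\R^m$ from $p_i$ to $p_j$. We call $W$ immiscible if $\omega_{iN}<\omega_{ij}+\omega_{jN}$ for all distinct $i,j<N$.
\item We say that $W$ has nondegenerate walls if, for each $i<N$, some solution of $\gamma''=\nabla W(\gamma)$ with $\gamma(-\infty)=p_i$ and $\gamma(+\infty)=0$ satisfies
\begin{equation}\tag{H}\label{H}
\mathcal J:=-\frac{d^2}{ds^2}+\nabla^2W(\gamma)\geqslant0\ \text{ on }L^2(\R,\R^m),\qquad\ker\mathcal J=\R\gamma' .
\end{equation}
\end{itemize}
\end{definition}

No relation between $m$ and $N$ and no growth condition is imposed. The tensions $\omega_{ij}$ are those of \cite{ACNPP}; in \cite{ACNPR} the curves are confined to the positive orthant.

Let $\eta(\eps,\mathbf v)$ be the number of solutions of \eqref{ACH}. Continuous symmetries can make it infinite for trivial reasons, so we use a stricter count. Let $\eta_{D,\delta}(\eps,\mathbf v)$ be the largest cardinality of a set of solutions with $\|u\|_\infty\leqslant D$ in which distinct members satisfy $\|u-u'\circ\Phi\|_\infty\geqslant\delta$ for every isometry $\Phi$ of $M$.

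\begin{maintheorem}\label{thm1}
Let $n\geqslant3$ and let $W\in\mathcal W_N$ have nondegenerate walls. There are $a_*=a_*(n,W)>0$ and $C_0=C_0(n)$ with the following property. Let $(M^n,g)$ be closed and connected, and let $\mathbf v$ belong to the convex cone generated by $\mathcal Z$, with $0<|\mathbf v|<a_*|M|$. Then there are $D,\delta,C,\eps_*>0$ such that, for every $\eps\in(0,\eps_*)$,
\begin{itemize}
\item[(i)] $\eta(\eps,\mathbf v)\geqslant\eta_{D,\delta}(\eps,\mathbf v)\geqslant\exp\big(\eps^{-n}|\log\eps|^{-C_0}\big)$;
\item[(ii)] $\eta_{D,\delta}(\eps,\mathbf v)\leqslant\exp(C\eps^{-n})$.
\end{itemize}
Moreover, among immiscible potentials, those with nondegenerate walls are open in $C^2_{\rm loc}$ and dense under $C^\infty$-small compactly supported perturbations. If $m=1$ and $N=2$, every $W\in\mathcal W_N$ has nondegenerate walls.
\end{maintheorem}

Condition \eqref{H} and the smallness of $\mathbf v$ serve only to produce the following object.

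\begin{definition}
A point $a\in\R^m$ carries a nondegenerate droplet if $\nabla^2W(a)>0$ and there is a radial solution $U\not\equiv0$ of
\begin{equation}\label{droplet}
-\Delta U+\nabla W(a+U)=\nabla W(a)\quad\text{in }\R^n,\qquad U(\infty)=0,
\end{equation}
such that $\partial_1U,\dots,\partial_nU$ span the bounded kernel of $-\Delta+\nabla^2W(a+U)$.
\end{definition}

\begin{maintheorem}\label{thm2}
Let $(M^n,g)$ be closed and connected, $n\geqslant3$, and $W\in C^\infty(\R^m)$. Conclusions {\rm(i)} and {\rm(ii)} hold whenever $\mathbf v/|M|$ carries a nondegenerate droplet.
\end{maintheorem}

\begin{proposition}\label{prop:droplet}
Let $W\in\mathcal W_N$ have nondegenerate walls. Every sufficiently small $a\neq0$ in the convex cone generated by $\mathcal Z$ carries a nondegenerate droplet.
\end{proposition}

The result that we improve is the following.

\begin{theoremletter}[\cite{ACNPR}]\label{thmA}
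Let $M^n$ be closed and parallelizable, $n\geqslant2$, and let $W$ be a triple-well potential on $\R^2$ satisfying the immiscibility and growth conditions of \cite{ACNPR}. For small positive volumes in ${\rm conv}(\mathcal Z)$ and small $\eps$, one has $\eta(\eps,\mathbf v)\geqslant{\rm cat}(M)+1$. If all solutions are nondegenerate, which holds for generic $(\eps,g)$, then $\eta(\eps,\mathbf v)\geqslant2\sum_k\beta_k(M)-1$, where the $\beta_k$ are the Betti numbers.
\end{theoremletter}

The scalar case is treated in \cite{BCNOP}. The same two bounds were extended to any number of phases in \cite{ACNPP}, still on parallelizable manifolds; see the survey \cite{ANP}. These bounds do not grow as $\eps\to0$. For the scalar equation in Euclidean domains, spike solutions on a metastable background were constructed in \cite{WW,BDS}. For the related Lin--Ni--Takagi problem, solutions with any number of spikes up to order $(\eps|\log\eps|)^{-n}$, and then $\eps^{-n}$, were found in \cite{LNW,AWZ}. Those theorems give one solution for each number of spikes, hence polynomially many.

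\begin{remark}
Theorem~\ref{thm1} needs neither parallelizability nor nondegeneracy of the solutions, and the threshold $a_*$ does not depend on the manifold. However, it does not contain Theorem~\ref{thmA} in full: we do not treat surfaces, nonsmooth potentials, or potentials for which \eqref{H} fails. We also do not know whether the logarithm can be removed. Our solutions have energy of order $\eps^{-1}$, so they differ from the low-energy solutions of \cite{ACNPR,ACNPP}.
\end{remark}

We now describe the proof. Droplets attract each other, so a chain of droplets behaves like a string under tension. We build a stationary geodesic net whose mesh exceeds $\eps$ only by a power of $|\log\eps|$, and we fill its edges with such chains. Moving single droplets between edges gives exponentially many approximate solutions. The difficulty is to correct all of them, because the errors of nearly $\eps^{-n}$ edges interact at long range. We join each vertex to almost all points of a surrounding annulus. The linearized problem then approximates an isotropic nonlocal Lam\'e system, whose inverse loses only a logarithm in the maximum norm. A droplet cannot have so many neighbors, so each vertex is afterwards replaced by a small ring of triple junctions.

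The reduction with many spikes in $L^\infty$ follows \cite{LNW}. Gluing along balanced graphs goes back to Kapouleas \cite{Ka} for surfaces of constant mean curvature, and was developed for spikes in \cite{Ma,AMPW}. The nonlocal operator is of the type used in peridynamics \cite{Sil}, and we estimate it by Simon's scaling method \cite{Sim}. The rings are an instance of Maxwell's reciprocal figures. The genericity of \eqref{H} is essentially due to Schatzman \cite{Sch}.

Section~\ref{sec:drop} proves Proposition~\ref{prop:droplet} and studies the force between droplets. Section~\ref{sec:red} reduces \eqref{ACH} to a balance of forces, and Section~\ref{sec:net} constructs the nets. Section~\ref{sec:mult} proves the multiplicity statements, and Section~\ref{sec:gen} proves the last part of Theorem~\ref{thm1}.

Throughout, $L=|\log\eps|$. The positive constants $c,C,\sigma$ do not depend on $\eps$ and may change from line to line. \emph{When $C$ appears in an exponent of $L$, it depends only on $n$.} Other subpolynomial factors are written $\eps^{-o(1)}$. Vectors at nearby points are compared by parallel transport along the short geodesic, and we use that the holonomy of a loop of length $s$ is $I+O(s^2)$.

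\section{Nondegenerate droplets}\label{sec:drop}

If a matrix potential $V$ is uniformly positive outside a compact set, bounded solutions of $-\Delta\phi+V\phi=0$ decay exponentially. If $V$ is uniformly positive everywhere, they vanish. Both facts follow from the maximum principle for $|\phi|^2$.

\subsection{Existence for small volumes}

\begin{proof}[Proof of Proposition~\ref{prop:droplet}]
Put $\lambda=\nabla W(a)$. By Carath\'eodory's theorem, $a=\sum\alpha_ip_i$ with $\alpha_i\geqslant0$ and $\sum\alpha_i\leqslant C|a|$. Since $\lambda\cdot a\geqslant c|a|^2$, some well satisfies $\lambda\cdot p_i\geqslant c|a|$. Let $\gamma$ be its wall and set
\[
\varrho_0=(n-1)\|\gamma'\|_2^2/(\lambda\cdot p_i)\asymp|a|^{-1}.
\]
For $\varrho\in[\varrho_0/2,2\varrho_0]$, let $Q(r)$ equal $\gamma(r-\varrho)$ for $r\geqslant2$ and $p_i$ for $r\leqslant1$, interpolating with a fixed cutoff.

\step{Step 1} Existence. Among radial functions with a limit at infinity, consider
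\begin{equation}\label{radial}
-\Delta(Q+\phi)+\nabla W(Q+\phi)=\lambda+\mu Q',\qquad\int_0^\infty\phi\cdot Q'\,dr=0 .
\end{equation}
Solutions of $-\Delta\phi+\nabla^2W(Q)\phi=f+\mu Q'$ with this constraint satisfy $\|\phi\|_{C^1}+|\mu|\leqslant C\|f\|_\infty$. Otherwise there is a sequence with $a\to0$, $f\to0$ and $\|\phi\|_\infty+|\mu|=1$. Around $r=\varrho$ the limit is a bounded solution of $\mathcal J\phi=\mu\gamma'$ orthogonal to $\gamma'$. Testing with $\gamma'$ gives $\mu=0$, and \eqref{H} gives $\phi=0$. At diverging distance from $r=\varrho$ the limiting potential is a positive constant matrix, so the limit vanishes again. This is a contradiction.

The linear problem is a compact perturbation of one with constant positive potential, so it has index zero and is uniquely solvable. The error of $Q$ is $O(|a|)$. By contraction, \eqref{radial} has a solution with $\|\phi\|_{C^1}=O(|a|)$, continuous in $\varrho$. Multiplying by $Q'$ and integrating in $r$ gives
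\[
\mu\|\gamma'\|_2^2=\lambda\cdot p_i-(n-1)\varrho^{-1}\|\gamma'\|_2^2+O(|a|^2).
\]
Hence $\mu=0$ for some $\varrho$. The limit of $Q+\phi$ at infinity is a small solution of $\nabla W=\lambda$, so it is $a$. Thus $U=Q+\phi-a$ solves \eqref{droplet}.

\step{Step 2} Nondegeneracy. On spherical harmonics of degree $l$, the linearized operator has the quadratic form
\[
\mathcal Q_l(\psi)=\int_0^\infty\big(|\psi'|^2+l(l+n-2)r^{-2}|\psi|^2+\nabla^2W(a+U)\psi\cdot\psi\big)r^{n-1}dr .
\]
Take cutoffs with $\zeta_1^2+\zeta_2^2=1$ and $|\zeta_j'|\leqslant C\varrho^{-1/2}$, where $\zeta_1=1$ for $|r-\varrho|\leqslant\sqrt\varrho$ and $\zeta_1=0$ for $|r-\varrho|\geqslant2\sqrt\varrho$. With $\tilde\psi=r^{(n-1)/2}\psi$ we have, as $a\to0$,
\[
\mathcal Q_0(\psi)\geqslant\langle\mathcal J\zeta_1\tilde\psi,\zeta_1\tilde\psi\rangle+c\|\zeta_2\tilde\psi\|_2^2-o(1)\|\tilde\psi\|_2^2,
\]
where $\mathcal J$ is centered at $\varrho$. By \eqref{H}, $\mathcal Q_0$ is positive on a subspace of codimension one.

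The function $U'$ lies in the kernel of $\mathcal Q_1$. Let $\psi\neq0$ lie in the kernel of $\mathcal Q_l$. If $\psi$ and $U'$ were independent, then $\mathcal Q_{\min(l,1)}$ would be nonpositive on their span, because one of them is in its kernel and it is nonpositive on the other. Then $\mathcal Q_0\leqslant0$ on a plane, which is impossible. So $\psi\in\R U'$, which forces $l=1$.
\end{proof}

\subsection{The force between two droplets}
From here to the end of Section~\ref{sec:mult}, $a=\mathbf v/|M|$ carries a nondegenerate droplet. For $b$ near $a$, the implicit function theorem gives radial solutions $U_b$ of \eqref{droplet} with $b$ in place of $a$, continuous in $b$ in the uniform norm. Write $U=U_b$ and $H=\nabla^2W(b)$, and define
\[
F(s)=2\int_{\R^{n-1}}\Big(\frac{|z|^2}{r^2}|U'(r)|^2+HU(r)\cdot U(r)\Big)dz,\qquad r=\sqrt{|z|^2+s^2/4}.
\]
The decay rate of $U_b$ need not be continuous in $b$, so we avoid asymptotic formulas and use only the following bounds.

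\begin{lemma}\label{lm:force}
For large $r$ and $s$, uniformly for $b$ near $a$,
\begin{gather}
c\leqslant-(\log|U|)'\leqslant C,\qquad|U'|+|U''|+|U'''|\leqslant C|U|,\label{tail}\\
c\leqslant-F'/F\leqslant C,\qquad|F''|\leqslant CF,\qquad F(s)\geqslant c|U(s/2)|^2.\label{force}
\end{gather}
\end{lemma}

\begin{proof}
The vectors $X_\pm=U'\pm H^{1/2}U$ satisfy $X_\pm'=\pm H^{1/2}X_\pm+o(|X_+|+|X_-|)$ as $r\to\infty$. For each $\theta>0$ and large $r$, the cone $|X_+|\geqslant\theta|X_-|$ is forward invariant, and $|X_+|$ increases in it. The pair $(X_+,X_-)$ is nonzero and tends to zero, so it stays outside this cone. Therefore $U'=-H^{1/2}U+o(|U|)$ and $U''=HU+o(|U|)$, which give \eqref{tail}.

It follows that $F\asymp\int|U(r)|^2dz\geqslant c|U(s/2)|^2$ and $|F''|\leqslant CF$. Also, $|U'|^2/r^2$ is decreasing and $(HU\cdot U)'\leqslant-c|U|^2$. Hence $-F'\geqslant c\int(s/r)|U(r)|^2dz$, while $|F'|\leqslant CF$. The region $r\geqslant s$ contributes $o(F)$ to $\int|U|^2dz$, and \eqref{force} follows.
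\end{proof}

\section{Finite-dimensional reduction}\label{sec:red}

In this section we work on $M_\eps=(M,\eps^{-2}g)$. There \eqref{ACH} says that $-\Delta u+\nabla W(u)$ is constant and that $u$ has mean $a$. For each integer $k\leqslant\eps^{-n}/L$, Brouwer's theorem provides $b=a+o(1)$ such that
\begin{equation}\label{background}
b+k\eps^n|M|^{-1}\int_{\R^n}U_b=a .
\end{equation}
Fix a small $\beta>0$. For $d\in[\beta L/2,2\beta L]$ set $\omega=|U(d/2)|$ and $T=F(d)$. By Lemma~\ref{lm:force}, $\beta$ can be chosen so that
\begin{equation}\label{sizes}
\eps^{1/4}\leqslant\omega\leqslant\eps^\sigma,\qquad T\geqslant c\,\omega^2\geqslant c\,\eps^{1/2}.
\end{equation}

\begin{definition}
Fix $A>1$. A configuration $x=(x_1,\dots,x_k)$ in $M_\eps$, with mutual distances $r_{ij}$, is admissible if the following hold.
\begin{itemize}
\item Each pair of distinct points either satisfies $|r_{ij}-d|\leqslant\sqrt L$, in which case it is called a bond, or satisfies $r_{ij}\geqslant1.1d$.
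\item No three points are mutually bonded.
\item The balls of radius $L^A$ about the $x_i$ cover $M_\eps$.
\end{itemize}
\end{definition}

Let $r_i=\dist(\cdot,x_i)$, and let $U_i$ be $U(r_i)$ cut off smoothly between $r_i=L^2$ and $r_i=2L^2$. Put $u_0=b+\sum U_i$. For a bond, $t_{ij}$ is the unit tangent from $x_i$ to $x_j$.

\begin{proposition}\label{prop:red}
For small $\eps$ and admissible $x$, there are a map $u_x$ with $\|u_x-u_0\|_\infty\leqslant\eps^\sigma$ and a linear functional $\mathcal F_x$ on $\prod_iT_{x_i}M_\eps$, continuous in $x$, with these properties.
\begin{itemize}
\item[(i)] If $\mathcal F_x=0$, then $u_x$ solves \eqref{ACH}.
\item[(ii)] There is a linear map $K\mapsto\varphi^K$, defined on Killing fields, such that $\mathcal F_x[\varphi^K]=0$ and $|\varphi^K_i-K(x_i)|\leqslant C\eps\|K\|_\infty$.
\item[(iii)] For every $\varphi$,
\[
\Big|\mathcal F_x[\varphi]-\sum_{\rm bonds}F(r_{ij})\langle t_{ij},\varphi_j-\varphi_i\rangle\Big|\leqslant T\eps^\sigma\sum_{(i,l):\,r_{il}\leqslant3L^A}\big(|\varphi_l-\varphi_i|+\eps|\varphi_i|\big).
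\]
\end{itemize}
\end{proposition}

In (iii) the main error involves only differences of $\varphi$. This keeps the errors from adding up across the manifold.

\begin{proof}
Fix a nonzero radial cutoff $\zeta\geqslant0$ supported in the unit ball. In normal coordinates at $x_i$ put $Z_i[e]=\zeta\,\partial_eU$. We seek $u=u_0+\phi$, $\nu\in\R^m$ and $\mu_i\in T_{x_i}M_\eps$ such that
\begin{equation}\label{projected}
-\Delta u+\nabla W(u)=\nabla W(b)+\nu+\sum_iZ_i[\mu_i],\qquad{\rm mean}(u)=a,
\end{equation}
with $\phi$ orthogonal in $L^2$ to every $Z_i[e]$.

\step{Step 1} The linear problem. Solutions of $-\Delta\phi+\nabla^2W(u_0)\phi=f+\sum Z_i[\mu_i]$ with these orthogonality conditions satisfy
\[
\|\phi\|_{C^1}+\max_i|\mu_i|\leqslant C\|f\|_\infty .
\]
Otherwise take $\eps\to0$, $f\to0$ and $\|\phi\|_\infty+\max|\mu_i|=1$. Around any sequence of centers, the limit is a bounded solution of $-\Delta\phi+\nabla^2W(a+U_a)\phi=\zeta\partial_\mu U_a$. Testing with $\partial_\mu U_a$ gives $\mu=0$. Nondegeneracy and orthogonality then give $\phi=0$. At diverging distance from all centers the limiting potential is $\nabla^2W(a)>0$, and the limit vanishes too. This proves the estimate, and the Fredholm alternative gives unique solvability.

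When $f=\nu$ is constant, integrating the equation gives $H\,{\rm mean}(\phi)=\nu+O(k\eps^n|\nu|)$. So the additional unknown $\nu$ lets us prescribe the mean of $\phi$, again with uniform bounds.

\step{Step 2} The nonlinear problem. If a point is at distances $r\leqslant r'$ from two centers, then $r+r'\geqslant d-\sqrt L$. By \eqref{tail},
\[
|U(r)||U(r')|\leqslant\omega\,\eps^{-o(1)}e^{-c(r+r'-d/2)}\leqslant\omega\eps^\sigma .
\]
Each point lies in the supports of only $\eps^{-o(1)}$ of the $U_i$. Consequently
\[
|-\Delta u_0+\nabla W(u_0)-\nabla W(b)|\leqslant C\sum_{i\neq j}|U_i||U_j|+C\eps^2\leqslant\omega\eps^\sigma .
\]
By \eqref{background}, ${\rm mean}(u_0)=a+O(\eps^2)$. The contraction principle gives a unique small solution of \eqref{projected}, with
\begin{equation}\label{phi}
\|\phi\|_{C^1}+|\nu|+\max_i|\mu_i|\leqslant\omega\eps^\sigma .
\end{equation}
It is smooth, and it is continuous in $x$ by uniqueness and elliptic compactness. We set $u_x=u$.

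\step{Step 3} The functional. Let $\tilde\varphi_i$ be the radially parallel extension of $\varphi_i$, and define
\[
\mathcal F_x[\varphi]=-\sum_i\int Z_i[\mu_i]\cdot\nabla_{\tilde\varphi_i}u .
\]
Each integral is a bilinear form in $(\mu_i,\varphi_i)$ that converges to a positive multiple of the inner product. So $\mathcal F_x=0$ forces all $\mu_i=0$, which is (i). The stress tensor
\[
S=\big(\tfrac12|\nabla u|^2+W(u)-W(b)-(\nabla W(b)+\nu)\cdot(u-b)\big)I-\nabla u\otimes\nabla u
\]
satisfies, for every Lipschitz vector field $Y$,
\begin{equation}\label{stress}
\int S:\nabla Y=-\sum_i\int Z_i[\mu_i]\cdot\nabla_Yu .
\end{equation}
The left side vanishes for a Killing field $K$. Define $\varphi^K_i$ by requiring $\int Z_i[e]\cdot\nabla_{\tilde\varphi_i^K}u=\int Z_i[e]\cdot\nabla_Ku$ for all $e$. Since $|\nabla K|\leqslant C\eps\|K\|_\infty$ on $M_\eps$, this proves (ii).

\step{Step 4} Proof of (iii). Let $r_*=\min_ir_i$, and normalize the functions $(1+r_*-r_i)_+$ to a partition of unity $\chi_i$. Then $|\nabla\chi_i|\leqslant\eps^{-o(1)}$, the support of $\chi_i$ lies in $\{r_i\leqslant L^A+1\}$, and $\chi_i=1$ on the support of $Z_i$. Apply \eqref{stress} to $Y=\sum\chi_i\tilde\varphi_i$. On the support of $\chi_i$ we have $|\nabla\tilde\varphi_i|\leqslant\eps^{2-o(1)}|\varphi_i|$, so
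\begin{equation}\label{flux}
\mathcal F_x[\varphi]=\int\sum_l\langle S\nabla\chi_l,\tilde\varphi_l\rangle+O\Big(\eps^{2-o(1)}\sum_i|\varphi_i|\Big).
\end{equation}
The last term, like the holonomy errors below, is allowed in (iii) by \eqref{sizes}. Since $\sum\nabla\chi_l=0$, we may replace $\tilde\varphi_l$ at each point by $\tilde\varphi_l-\tilde\varphi_i$, where $x_i$ is any nearby center.

For each bond let $\Omega_{ij}=\{r_i<0.52d,\ r_j<0.52d\}$. There are no triangles, so all other centers are at distance at least $0.54d$ from the points of $\Omega_{ij}$. Thus these sets are disjoint, and $\chi_i+\chi_j=1$ on $\Omega_{ij}$. Outside their union, $\nabla\chi_l\neq0$ implies $r_*\geqslant0.51d$. There $|S|\leqslant T\eps^\sigma$ by \eqref{tail} and \eqref{phi}, and this region contributes only to the error.

On $\Omega_{ij}$ use normal coordinates at $x_i$, and put
\[
w=U(\cdot-x_i)+U(\cdot-x_j),\qquad S_0=\tfrac12(|\nabla w|^2+Hw\cdot w)I-\nabla w\otimes\nabla w .
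\]
Let $\Pi_{ij}$ be the bisecting hyperplane and $\mathbf 1_j$ the indicator of the side containing $x_j$. Both $\nabla\chi_j$ and $\chi_j-\mathbf 1_j$ are supported in $\{|r_i-r_j|\leqslant1\}$. In that part of $\Omega_{ij}$ we have $|w|+|\nabla w|\leqslant\omega\eps^{-o(1)}$, and $u-b=w+O(\omega\eps^\sigma)$ in $C^1$. Hence, there,
\[
S-S_0=O(T\eps^\sigma),\qquad{\rm div}\,S_0=(-\Delta w+Hw)\cdot\nabla w=O(\omega^3\eps^{-o(1)}).
\]
Moreover $S_0=O(T\eps^\sigma)$ where that part meets $\partial\Omega_{ij}$. Integrating by parts against $\chi_j-\mathbf 1_j$, we obtain
\[
\int_{\Omega_{ij}}S\nabla\chi_j=\int_{\Pi_{ij}}S_0t_{ij}+O(T\eps^\sigma)=F(r_{ij})t_{ij}+O(T\eps^\sigma).
\]
The last equality holds because, on $\Pi_{ij}$, $w=2U(\cdot-x_i)$ and the normal derivative of $w$ vanishes. Substituting in \eqref{flux} proves (iii).
\end{proof}

\section{Stationary geodesic nets}\label{sec:net}

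We return to the metric $g$ and set
\[
h=\eps L^{2B},\qquad\rho=\eps L^B,
\]
where $B=B(n)$ is large compared with all exponents $C$ below. For a unit vector $t$ and small $\kappa\geqslant0$, let
\[
A_\kappa(t)=t\otimes t-\kappa(I-t\otimes t).
\]

\subsection{A nonlocal Lam\'e operator}
For nearby points $x,x'$, let $t$ be the unit tangent from $x$ to $x'$, and write $\nabla y(x,x')=(y(x')-y(x))/\dist(x,x')$. On bounded Borel vector fields define
\[
\mathcal Ly(x)=-h^{-n-1}\int_{h\leqslant\dist(x,x')\leqslant2h}A_\kappa(t)\nabla y(x,x')\,dx' .
\]
This operator is symmetric, since
\begin{equation}\label{form}
\int\langle\mathcal Ly,\varphi\rangle=\tfrac12h^{-n-1}\iint_{h\leqslant\dist\leqslant2h}\dist(x,x')\,\langle A_\kappa\nabla y,\nabla\varphi\rangle .
\end{equation}
Let $\|f\|_*$ be the least $E$ such that $h\sup|f|\leqslant E$ and $|\int\langle f,\varphi\rangle|\leqslant Er^n\|\varphi\|_{C^1}$ for all smooth $\varphi$ supported in a ball of radius $r\geqslant h$. Let $\Pi$ be the $L^2$ projection onto Killing fields.

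\begin{lemma}\label{lm:nonlocal}
If $h$ and $\kappa$ are small, then for every bounded Borel field $y$ and every Killing field $K$,
\[
\sup|y|+|\log h|^{-1}\sup_{h\leqslant\dist(x,x')\leqslant2h}|\nabla y(x,x')|\leqslant C\big(\|\mathcal Ly-K\|_*+\|\Pi y\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Taylor expansion in polar coordinates, in which the odd terms cancel, gives
\begin{equation}\label{consistent}
\mathcal L\varphi=\mathcal L_0\varphi+O\big((h+\kappa)\|\varphi\|_{C^3}\big),\qquad\mathcal L_0\varphi=-c\int_{|t|=1}\langle\nabla^2_{t,t}\varphi,t\rangle\,t\,dt .
\end{equation}
The operator $\mathcal L_0$ is elliptic. By \eqref{form} it is symmetric, with quadratic form a positive multiple of $\int_M\int_{|t|=1}\langle\nabla_t\varphi,t\rangle^2$. So its kernel consists of the Killing fields.

Fix a small $r_0$ and let
\[
[y]=\sup_{x\in M}\ \sup_{h\leqslant r\leqslant r_0}\ r^{-1}\inf_P\sup_{B_r(x)}|y-P|,
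\]
where $P$ ranges over fields that are affine in normal coordinates at $x$. Normalize $\sup|y|+[y]=1$. Comparing consecutive dyadic radii shows that a best approximation at radius $r$ has slope $O(|\log r|)$. Therefore
\begin{equation}\label{loglip}
|y(x)-y(x')|\leqslant Cs|\log s|,\qquad s=h+\dist(x,x')\leqslant r_0 .
\end{equation}
It thus suffices to exclude a normalized sequence along which $h$, $\kappa$, $\|\mathcal Ly-K\|_*$ and $\Pi y$ all tend to zero.

Testing $\mathcal Ly-K$ with $K$ and using \eqref{consistent} gives $K\to0$. By \eqref{loglip}, a subsequence of $y$ converges uniformly to a continuous field. The limit is annihilated by $\mathcal L_0$ and by $\Pi$, so it is zero. Hence there are points $x$ and radii $r\geqslant h$, with $r\to0$, at which the quantity defining $[y]$ is at least $1/2$. Let $P$ be a best approximation there, and set $w(z)=r^{-1}(y-P)(rz)$ in normal coordinates. On the unit ball, $|w|\leqslant1$ and $w$ has distance at least $1/2$ from all affine fields.

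The same dyadic comparison gives $|w(z)|\leqslant C(1+|z|)\log(2+|z|)$. It also gives the analog of \eqref{loglip} for $w$ on compact sets, with $h/r$ in place of $h$. Indeed, changing the center of the coordinates alters an approximation at radius $s$ by only $O(s^2|\log s|)$, modulo affine fields. Since $\mathcal LP=O(|\log r|)$, the rescaled operator applied to $w$, which equals $r\mathcal L(y-P)$, tends to zero in distributions. There are two cases.

If $h/r\to0$, a subsequence of $w$ converges locally uniformly. By \eqref{consistent}, the limit solves the Euclidean system $\mathcal L_0w=0$.

If $h/r\to h_0>0$, then $r\mathcal L(y-P)\to0$ locally uniformly. The rescaled operator is multiplication by a matrix converging to a positive multiple of $I$, minus an integral operator whose kernel converges in $L^1$ to a convolution kernel. The integral term is asymptotically equicontinuous, and hence so is $w$. The locally uniform limit solves a convolution equation whose symbol is a positive multiple of
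\[
\int_{h_0\leqslant|z|\leqslant2h_0}(1-\cos(z\cdot\xi))\,\frac{z\otimes z}{|z|^3}\,dz .
\]

In both cases the symbol is smooth and positive definite for $\xi\neq0$. So the Fourier transform of the limit is supported at the origin, and the limit is a polynomial. Its growth forces it to be affine, which is a contradiction.
\end{proof}

\subsection{Nets of high valence}
Let $G$ be a graph whose edges $e=[v,w]$ are short geodesics, of length $\ell_e$ and direction $t_e$. For tangent vectors $y_v$ given at its vertices, put
\[
\nabla_ey=\frac{y_w-y_v}{\ell_e},\qquad|y|_e=|\nabla_ey|+|y_v|+|y_w|,
\]
\[
\|y\|_G=\max_e|y|_e,\qquad\|y\|_{1,G}=\sum_e\ell_e|y|_e .
\]

\begin{lemma}\label{lm:net}
Let $n\geqslant3$. There are a geodesic graph $\Gamma$, with vertex set $V$ and edge lengths in $[h,2h]$, and weights $\tau_e=1+O(L^{-3})$, with the following properties.
\begin{itemize}
\item[($N_1$)] The set $V$ is $h$-dense and $\#V\asymp L^{4n}h^{-n}$. Vertices at distance at most $3h$ have a common neighbor. Each vertex has $\asymp L^{4n}$ edges, whose directions equidistribute on the unit sphere as $\eps\to0$, uniformly in the vertex.
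\item[($N_2$)] Cells of $\Gamma$ (vertices or edges) with no common vertex are at distance at least $L^{-C}h$. Adjacent edges form angles at least $L^{-C}$.
\item[($N_3$)] At each vertex, $\sum\tau_et_e=0$, with the edges oriented outward.
\item[($N_4$)] Let $\mathcal V_0$ consist of the fields with $\sum_v\langle y_v,K(v)\rangle=0$ for every Killing field $K$. If $\kappa$ is small, $y\in\mathcal V_0$, and
\[
\Big|\sum_e\ell_e\langle A_\kappa(t_e)\nabla_ey,\nabla_e\varphi\rangle\Big|\leqslant E\|\varphi\|_{1,\Gamma}\quad\text{for all }\varphi\in\mathcal V_0,
\]
then $\max_V|y_v|+L^{-1}\|y\|_\Gamma\leqslant CE$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite{GL}, for every large integer $j$, $M$ can be partitioned into $j$ Borel sets of equal volume, each containing a ball of radius $cj^{-1/n}$ and contained in a ball of radius $Cj^{-1/n}$. Put $R=L^4$ and $j=\lfloor(R/h)^n\rfloor$, and call the common volume $\mathsf m$. We choose one vertex $v$ in each set $M_v$, and join $v,w$ whenever $h\leqslant\dist(v,w)\leqslant2h$. Any such choice satisfies ($N_1$). In fact, vertices at distance at most $3h$ have at least $cR^n$ common neighbors.

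\step{Step 1} Proof of ($N_2$). Let $s=hR^{-3n-2}$. Choose the vertices successively, keeping each at distance at least $s$ from the affine span of any three or fewer earlier vertices within distance $10h$. Spans are taken in local normal coordinates, whose distortion $O(h^3)$ is negligible. There are $O(R^{3n})$ spans. Because $n\geqslant3$, each excludes a fraction $O(sR/h)$ of $M_v$, so a choice is possible. Nearby triples now span area at least $cs^2$, and nearby quadruples span volume at least $cs^3$. This gives ($N_2$). It is the only place where $n\geqslant3$ is needed.

\step{Step 2} Proof of ($N_4$). Set $\mathsf c=\mathsf m^2h^{-n-1}$ and $f_v=-\mathsf mh^{-n-1}\sum_{e=[v,w]}A_\kappa(t_e)\nabla_ey$, so that
\[
\mathsf m\sum_v\langle f_v,\varphi_v\rangle=\mathsf c\sum_e\ell_e\langle A_\kappa(t_e)\nabla_ey,\nabla_e\varphi\rangle .
\]
On Killing fields, the discrete product $\mathsf m\sum_v\langle\cdot,\cdot\rangle$ converges to the $L^2$ product. So the orthogonal projection onto $\mathcal V_0$ is bounded for $\|\cdot\|_{1,\Gamma}$. Let $K$ be the Killing field with $f-K\in\mathcal V_0$. Then $\|K\|_\infty\leqslant C\|y\|_\Gamma$, and
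\begin{equation}\label{discrete}
\Big|\mathsf m\sum_v\langle f_v-K(v),\varphi_v\rangle\Big|\leqslant CE\,\mathsf c\|\varphi\|_{1,\Gamma}\quad\text{for every }\varphi .
\end{equation}
Taking $\varphi$ supported at one vertex gives $h|f_v-K(v)|\leqslant CE$. For smooth $\varphi$ supported in a ball of radius $r\geqslant h$, the right side of \eqref{discrete} is at most $CEr^n\|\varphi\|_{C^1}$.

Let $\bar y$ extend $y_v$ over $M_v$ by parallel transport. By ($N_1$), $|\bar y(x)-\bar y(x')|\leqslant Ch\|y\|_\Gamma$ when $\dist(x,x')\leqslant2h$. Replacing $x,x'$ by their vertices changes the direction and the relative length by $O(1/R)$. It changes membership in the annulus for a fraction $O(1/R)$ of the points $x'$. Therefore $h|\mathcal L\bar y-f_v|\leqslant C\|y\|_\Gamma/R$ on $M_v$. By \eqref{form}, for smooth $\varphi$ as above,
\[
\Big|\int\langle\mathcal L\bar y,\varphi\rangle-\mathsf m\sum_v\langle f_v,\varphi(v)\rangle\Big|\leqslant CR^{-1}\|y\|_\Gamma\,r^n\|\varphi\|_{C^1}.
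\]
The field $K$ varies by $O(h\|y\|_\Gamma/R)$ on $M_v$, and $\|\Pi\bar y\|_\infty\leqslant Ch\|y\|_\Gamma/R$. Altogether,
\[
\|\mathcal L\bar y-K\|_*+\|\Pi\bar y\|_\infty\leqslant CE+CR^{-1}\|y\|_\Gamma .
\]
Lemma~\ref{lm:nonlocal} gives ($N_4$) after the last term is absorbed.

\step{Step 3} Proof of ($N_3$). We claim that
\begin{equation}\label{almost}
\Big|\sum_e\ell_e\langle t_e,\nabla_e\varphi\rangle\Big|\leqslant CR^{-1}\|\varphi\|_{1,\Gamma}.
\end{equation}
Compare $\mathsf c$ times the sum with $\frac12h^{-n-1}\iint_{h\leqslant\dist\leqslant2h}\langle t,\bar\varphi(x')-\bar\varphi(x)\rangle$. Since $\int t\,dx'=O(h^{n+2})$, this integral is $O(h\,\mathsf c\|\varphi\|_{1,\Gamma})$. Products $M_v\times M_w$ contained in the domain of integration produce a total error $O(\mathsf c\|\varphi\|_{1,\Gamma}/R)$. For each $v$, only $O(R^{n-1})$ products straddle its boundary. For these, averaging over common neighbors gives $|\varphi_v-\varphi_w|\leqslant Ch(\Phi_v+\Phi_w)$, where $\Phi_v$ is the mean of $|\varphi|_e$ over the edges at $v$. Since $hR^n\sum\Phi_v\leqslant C\|\varphi\|_{1,\Gamma}$, the claim follows.

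By ($N_4$) with $\kappa=0$, there is a unique $y\in\mathcal V_0$ such that the weights $\tau_e=1-\langle t_e,\nabla_ey\rangle$ satisfy
\[
\sum_e\tau_e\ell_e\langle t_e,\nabla_e\varphi\rangle=0\quad\text{for all }\varphi\in\mathcal V_0 .
\]
By \eqref{almost}, $\|y\|_\Gamma\leqslant CL/R=CL^{-3}$. The identity also holds for Killing fields, because $\langle t_e,\nabla_eK\rangle=0$. Hence it holds for all $\varphi$, which is ($N_3$).
\end{proof}

\subsection{Resolution of the vertices}
Let $t_1,\dots,t_q$ and $\tau_1,\dots,\tau_q$ be the directions and weights at $v$. Fix a plane in $T_vM$, with unit circle $\xi(\theta)$. Write the projection of $t_i$ as a nonnegative multiple of $\xi(\theta_i)$, and order the edges so that $0\leqslant\theta_1\leqslant\dots\leqslant\theta_q<2\pi$. By ($N_3$), we can define $s_i,z_i\in T_vM$ for $i\in\mathbb Z/q\mathbb Z$ by
\begin{equation}\label{ring}
s_i-s_{i-1}+\tau_it_i=0,\qquad\sum_is_i=0,\qquad z_1=0,\qquad z_{i+1}=z_i+\rho q^{-2}s_i .
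\end{equation}
Equidistribution gives $\theta_i=2\pi i/q+o(1)$ and $q^{-1}\sum_{l\leqslant i}\tau_lt_l=c_n\int_0^{\theta_i}\xi+o(1)$, with $c_n>0$. Therefore
\begin{equation}\label{circle}
s_i=c_nq\big(\xi'(\theta_i)+o(1)\big).
\end{equation}

We define a trivalent geodesic graph $\Gamma'$ as follows. Replace $v$ by the ring with vertices $\exp_vz_i$, and give its $i$th side the weight $|s_i|$. Reattach the $i$th edge at $\exp_vz_i$, keeping its weight, and call it a long edge. Note that $V$ is contained in the vertex set of $\Gamma'$.

\begin{lemma}\label{lm:ring}
Adjacent edges of $\Gamma'$ form angles larger than $80^\circ$. Any two points of $\Gamma'$ at distance $r$ in $M$ are joined in $\Gamma'$ by a path of length at most $L^Cr$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{circle} and $t_i\perp\xi'(\theta_i)$.

\step{Claim} In $T_vM$, among the sides $[z_i,z_{i+1}]$ and the rays $z_i+[0,\infty)t_i$, two pieces without a common endpoint are at distance at least $c\rho/q$.

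For two sides this holds because, after rescaling, the polygon is $C^1$-close to a circle. The function $\langle z-z_i,\xi'(\theta_i)\rangle$ vanishes on the $i$th ray. By the ordering, it is at least $c\rho/q$ on the nonadjacent pieces whose index follows $i$ by at most $q/10$. It is at most $-c\rho/q$ on those whose index precedes $i$ by at most $q/10$. The function $\langle z-z_i,\xi(\theta_i)\rangle$ separates the ray from the remaining sides by $c\rho$. Finally, $\langle z,\xi(\theta_i)-\xi(\theta_l)\rangle$ separates it by $c\rho$ from a remaining ray of index $l$. This proves the claim.

For points on equal or adjacent edges, the path bound follows from the angle bound. Next suppose that both points lie on the ring at $v$ or on long edges issuing from it. Let $s$ be the larger of their distances from $v$, so that a path of length $C(s+\rho)$ joins them. Fix $C_1=C_1(n)$ large. If $s\geqslant L^{C_1}\rho$, then $r\geqslant L^{-C}s$ by ($N_2$). If $s\leqslant L^{C_1}\rho$, both points are within $O(L^{C_1}\rho^2/h)$ of the pieces in the claim, so $r\geqslant c\rho/q$. In every other case, the points are within $C\rho$ of cells of $\Gamma$ with no common vertex. Then $r\geqslant L^{-C}h$ by ($N_2$), and ($N_1$) gives a path of length $C(r+h)$.
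\end{proof}

\section{Multiplicity}\label{sec:mult}

\subsection{Framework}
Let $\Gamma'$ have $n_e$ edges, $n_v=2n_e/3$ vertices and total length $\ell$. Then $n_e\asymp L^{8n}h^{-n}$ and $\ell\leqslant L^Ch^{1-n}$. We fix the parameters in the following order.

\begin{itemize}
\item[(a)] Set $J=\lfloor\ell/(\beta\eps L)\rfloor$ and $k=J-n_e+n_v$. Then $k\eps^n\leqslant L^{C-B}$, and we choose $b$ by \eqref{background}. This fixes $U$ and $F$.
\item[(b)] For $d\in[\beta L/2,2\beta L]$, define $d_e$ by $F(d_e)=\tau_eF(d)$. By \eqref{force}, $|d_e-d|\leqslant C|\log\tau_e|=O(\log L)$. By the intermediate value theorem, choose $d$ such that $\sum_e\ell_e/(\eps d_e)=J$.
\item[(c)] Choose integers $j_e$ with $|j_e-\ell_e/(\eps d_e)|\leqslant2$ and $\sum_ej_e=J$.
\end{itemize}

There are at least $2^{\lfloor n_e/2\rfloor}$ choices in (c). Indeed, round each number up or down while preserving the sum, arrange the edges in pairs, and in each pair either transfer one unit or not. All estimates below are uniform in this choice.

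Let $G$ be obtained by cutting each edge $e$ of $\Gamma'$ into $j_e$ equal segments. It has $k$ vertices $\bar x_i$, and we write $ij$ for its edges. Put $\hat d_e=\ell_e/(\eps j_e)$ and $\hat\tau_e=F(\hat d_e)/T$. Since $j_e\geqslant L^{B-C}$,
\begin{equation}\label{rounding}
|\hat d_e-d_e|+|\hat\tau_e-\tau_e|\leqslant L^{C-B}.
\end{equation}
Let $\mathcal Y=\prod_iT_{\bar x_i}M$ and $\mathcal Y_0=\{y\in\mathcal Y:y|_V\in\mathcal V_0\}$. For $y\in\mathcal Y$ put $x_i(y)=\exp_{\bar x_i}y_i$.

For a short segment $[\bar x_i,\bar x_j]$, let $s_{ij}(y)=\dist(x_i(y),x_j(y))/\ell_{ij}$. Near zero, this is a smooth function of $(y_i,\nabla_{ij}y)$, with derivatives bounded independently of $\ell_{ij}$. To see this, note that in normal coordinates $(x_j-x_i)/\ell_{ij}$ is smooth in $(\ell_{ij},y_i,\nabla_{ij}y)$, and that $\dist(x,x+\ell w)/\ell$ is smooth up to $\ell=0$ for $w\neq0$. The variation formulas for length give
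\begin{equation}\label{variation}
\begin{gathered}
Ds_{ij}(0)[\varphi]=\langle t_{ij},\nabla_{ij}\varphi\rangle,\\
D^2s_{ij}(0)[y,\varphi]=\langle(I-t_{ij}\otimes t_{ij})\nabla_{ij}y,\nabla_{ij}\varphi\rangle+Q_{ij}(y,\varphi),
\end{gathered}
\end{equation}
where $|Q_{ij}(y,\varphi)|\leqslant C(|y_i|+|y_j|)(|\varphi_i|+|\varphi_j|)$.

\begin{lemma}
If $\|y\|_G\leqslant L^{-B/2}$, then $x(y)$ is admissible in $M_\eps$ with $A=2B+1$, and its bonds are the edges of $G$.
\end{lemma}

\begin{proof}
The edges of $G$ acquire length $\hat d_e(1+O(L^{-B/2}))=d+O(\log L)$ in $M_\eps$. Consider any other pair at $y=0$. If it lies on equal or adjacent edges of $\Gamma'$, its distance is at least $(2\sin40^\circ-o(1))\eps d>1.2\,\eps d$. Otherwise its distance is at least $L^{-C}\rho$ by Lemma~\ref{lm:ring}. The same lemma gives $|y_i-y_j|\leqslant L^C\|y\|_G\dist(\bar x_i,\bar x_j)$ for nearby vertices. So $y$ changes all distances by a factor $1+o(1)$. Clearly $G$ has no triangles.

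Using a partition of unity, average the vectors $y_v$, $v\in V$, to a continuous field $Y$ with $|Y(z)-y_v|\leqslant Ch$ whenever $\dist(z,v)\leqslant h$. The map $z\mapsto\exp_zY(z)$ is homotopic to the identity, hence onto. Thus $x(y)$ is $Ch$-dense in $M$.
\end{proof}

\subsection{Expansion of the reduced force}
For $\|y\|_G\leqslant L^{-B/2}$ and $\varphi\in\mathcal Y$, define
\[
\mathcal G(y)[\varphi]=T^{-1}\mathcal F_{x(y)}[\eps\hat\varphi],\qquad\hat\varphi_i=(d\exp_{\bar x_i})_{y_i}\varphi_i .
\]
The factor $\eps$ converts lengths for $g$ into lengths in $M_\eps$. Set
\[
\kappa=-\frac{F(d)}{dF'(d)}\asymp L^{-1},\qquad\alpha_e=-\frac{\kappa\hat d_eF'(\hat d_e)}{F(\hat d_e)}\asymp1,
\]
\[
A_e=\hat\tau_e\big(\alpha_et_e\otimes t_e-\kappa(I-t_e\otimes t_e)\big).
\]
Then $|A_e|+|A_e^{-1}|\leqslant L^C$. By \eqref{force} and \eqref{rounding},
\begin{equation}\label{long}
A_e=A_\kappa(t_e)+O(L^{-3})\quad\text{on long edges.}
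\end{equation}
Finally, let
\[
\mathcal H[y,\varphi]=\sum_{e\subset\Gamma'}\sum_{ij\subset e}\ell_{ij}\big(\langle A_e\nabla_{ij}y,\nabla_{ij}\varphi\rangle-\kappa\hat\tau_eQ_{ij}(y,\varphi)\big).
\]

\begin{lemma}\label{lm:expand}
If $\|y\|_G\leqslant L^{-B/2}$, then $|\kappa\,\mathcal G(y)[\varphi]+\mathcal H[y,\varphi]|\leqslant L^{C-B}\|\varphi\|_{1,G}$ for all $\varphi\in\mathcal Y$.
\end{lemma}

\begin{proof}
The main term of Proposition~\ref{prop:red}(iii), divided by $T$, is
\[
\mathcal G_0(y)[\varphi]=\sum_e\sum_{ij\subset e}\ell_{ij}T^{-1}F\big(\hat d_es_{ij}(y)\big)Ds_{ij}(y)[\varphi].
\]
On a bond, $|\hat\varphi_i-\hat\varphi_j|+\eps|\hat\varphi_i|\leqslant C\ell_{ij}|\varphi|_{ij}$. By Lemma~\ref{lm:ring}, each pair in the error term of (iii) is joined by $\eps^{-o(1)}$ bonds, and each bond is used by $\eps^{-o(1)}$ pairs. Hence $|(\mathcal G-\mathcal G_0)(y)[\varphi]|\leqslant\eps^\sigma\|\varphi\|_{1,G}$.

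By \eqref{variation}, $D\mathcal G_0(0)=-\kappa^{-1}\mathcal H$. By \eqref{force} and the uniform smoothness of $s_{ij}$, the Taylor remainder is at most $L^C\|y\|_G^2\|\varphi\|_{1,G}$. It remains to bound
\[
\mathcal G_0(0)[\varphi]=\sum_{e\subset\Gamma'}\hat\tau_e\ell_e\langle t_e,\nabla_e\varphi\rangle .
\]
Replace $\hat\tau_e$ by $\tau_e$, and replace the direction of each long edge by that of the corresponding edge of $\Gamma$. By \eqref{rounding} and $\rho/h=L^{-B}$, this costs at most $L^{C-B}\|\varphi\|_{1,G}$. Now regroup the sum by vertices. By the first identity in \eqref{ring}, only a curvature error $O(L^Ch^2|\varphi_p|)$ remains at each vertex $p$ of $\Gamma'$. If $e$ is the long edge at $p$, then $h|\varphi_p|\leqslant C\sum_{ij\subset e}\ell_{ij}|\varphi|_{ij}$. So these errors total at most $L^Ch\|\varphi\|_{1,G}$.
\end{proof}

\subsection{Invertibility}

\begin{lemma}\label{lm:invert}
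If $y\in\mathcal Y_0$ and $|\mathcal H[y,\varphi]|\leqslant E\|\varphi\|_{1,G}$ for all $\varphi\in\mathcal Y_0$, then $\|y\|_G\leqslant L^CE$.
\end{lemma}

\begin{proof}
Put $E'=E+h\|y\|_G$. For $ij\subset e$, oriented like $e$, let $P_{ij}=A_e\nabla_{ij}y$. The mean of these vectors along $e$ is $P_e=A_e\nabla_ey$. Fields vanishing on $V$ belong to $\mathcal Y_0$, so they are allowed as test fields.

\step{Step 1} The edges. Test with a parallel unit vector on a string of consecutive interior vertices of $e$, and zero elsewhere. This bounds the difference of $P_{ij}$ at the two ends of the string by $L^CE'$. Hence $|P_{ij}-P_e|\leqslant L^CE'$ for all $ij\subset e$.

\step{Step 2} The rings. Let $X$ be the maximum of $|\nabla_ey|$ over the long edges, and let $e_1,\dots,e_q$ be the sides of the ring at $v$. Testing at the single vertex $\exp_vz_i$, for $2\leqslant i\leqslant q$, and using Step 1 gives $|P_{e_i}-P_{e_{i-1}}|\leqslant L^C(X+E')$. So all the $P_{e_i}$ agree up to $L^C(X+E')$. Since the ring closes,
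\[
\sum_i\ell_{e_i}A_{e_i}^{-1}P_{e_i}=\sum_i\ell_{e_i}\nabla_{e_i}y=O(\rho^2\|y\|_G).
\]
Let $\pi_v$ be the projection onto the plane chosen in $T_vM$. By \eqref{ring}, \eqref{circle} and $\kappa\to0$,
\[
\sum_i\ell_{e_i}A_{e_i}^{-1}=-\frac{\rho}{q\kappa}\big(I-\tfrac12\pi_v+o(1)\big).
\]
The matrix in parentheses is uniformly invertible, so $|P_{e_i}|\leqslant L^C(X+E')$.

Rings have length $O(\rho)$, so $X\leqslant\|y\|_\Gamma+CL^{-B}\|y\|_G$. Also $\max_i|y_i|\leqslant\max_V|y_v|+Ch\|y\|_G$. Combining these bounds with Step 1 and absorbing the small multiples of $\|y\|_G$, we get
\begin{equation}\label{fine}
\|y\|_G\leqslant L^C(\|y\|_\Gamma+E).
\end{equation}

\step{Step 3} The coarse net. Extend $\varphi\in\mathcal V_0$ to each ring by parallel transport from $v$, and then affinely along the long edges. The extension lies in $\mathcal Y_0$ and satisfies $\|\varphi\|_{1,G}\leqslant C\|\varphi\|_{1,\Gamma}$. The rings contribute at most $L^{C-B}\|y\|_G\|\varphi\|_{1,\Gamma}$ to $\mathcal H[y,\varphi]$. On a long edge the gradient terms sum to $\ell_e\langle A_e\nabla_ey,\nabla_e\varphi\rangle$. Replacing the long edges by the edges of $\Gamma$ costs no more than the rings do. The terms $Q_{ij}$ on long edges contribute at most $C\kappa\max_i|y_i|\,\|\varphi\|_{1,\Gamma}$. By \eqref{long} and ($N_4$),
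\[
\max_V|y_v|+L^{-1}\|y\|_\Gamma\leqslant C\big(E+\kappa\max_V|y_v|+L^{-3}\|y\|_\Gamma+L^{C-B}\|y\|_G\big).
\]
The two middle terms are absorbed on the left. Substituting the result in \eqref{fine} proves the lemma, since $B$ is large.
\end{proof}

\subsection{Proof of Theorems~\ref{thm1} and \ref{thm2}: Multiplicity}
By Proposition~\ref{prop:droplet}, it suffices to prove Theorem~\ref{thm2}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We divide the argument into three claims.

\step{Claim 1} Each choice of $(j_e)$ gives a solution $u_{x(y)}$ with $\|y\|_G\leqslant L^{-B/2}$.

By Lemma~\ref{lm:invert}, $\mathcal H$ is nondegenerate on the finite-dimensional space $\mathcal Y_0$. For $y\in\mathcal Y_0$ with $\|y\|_G\leqslant L^{-B/2}$, define $\Psi(y)\in\mathcal Y_0$ by
\[
\mathcal H[\Psi(y),\varphi]=\kappa\,\mathcal G(y)[\varphi]+\mathcal H[y,\varphi]\quad\text{for all }\varphi\in\mathcal Y_0 .
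\]
The map $\Psi$ is continuous. Lemmas~\ref{lm:expand} and \ref{lm:invert} give $\|\Psi(y)\|_G\leqslant L^{C-B}\leqslant L^{-B/2}$. By Brouwer's theorem $\Psi$ has a fixed point $y$, and then $\mathcal G(y)$ vanishes on $\mathcal Y_0$.

By Proposition~\ref{prop:red}(ii), $\mathcal G(y)$ also vanishes on the fields with components $(d\exp_{\bar x_i})_{y_i}^{-1}\varphi^K_i=K(\bar x_i)+o(\|K\|_\infty)$. These fields form a complement of $\mathcal Y_0$ in $\mathcal Y$. Therefore $\mathcal F_{x(y)}=0$, and the claim follows from Proposition~\ref{prop:red}(i).

\step{Claim 2} The lower bound (i) holds.

The solutions above are bounded by a fixed $D$ and have the same $b$, $d$ and $k$. By uniqueness for the radial equation, $U_a(0)\neq0$. Put $\delta=|U_a(0)|/4$. Suppose that the solutions $u,u'$ obtained from $(j_e),(j'_e)$ satisfy $\|u-u'\circ\Phi\|_\infty<\delta$ for an isometry $\Phi$. Then $\Phi$ takes each center of $u$ to within $C\eps$ of a unique center of $u'$. This correspondence is a bijection preserving bonds and non-bonds. It therefore induces an automorphism $\pi$ of $\Gamma'$ with $j'_{\pi(e)}=j_e$.

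At each vertex, the direction of $\pi(e)$ is $o(1)$-close in $TM$ to the image under $d\Phi$ of the direction of $e$. Cover the compact isometry group by a fixed finite number of sets of small $C^1$-diameter. The graph $\Gamma'$ is connected and its angles exceed $80^\circ$. So $\pi$ is determined by the set containing $\Phi$ together with the image of one fixed vertex. Thus each $(j_e)$ is related in this way to at most $Cn_v$ choices. A greedy selection gives
\[
\eta_{D,\delta}(\eps,\mathbf v)\geqslant\frac{2^{\lfloor n_e/2\rfloor}}{Cn_v}\geqslant\exp(h^{-n})=\exp\big(\eps^{-n}L^{-2nB}\big).
\]

\step{Claim 3} The upper bound (ii) holds for any fixed $D$ and $\delta$.

If $\|u\|_\infty\leqslant D$, integrating \eqref{ACH} bounds $\eps\Lambda$. Elliptic estimates then give $|\nabla u|\leqslant C/\eps$. Hence $u$ is determined, with uniform error less than $\delta$, by its values rounded to precision $c\delta$ on a $c\delta\eps$-dense set of $O(\eps^{-n})$ points. There are at most $\exp(C\eps^{-n})$ such lists of values.
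\end{proof}

\section{Generic nondegeneracy of the walls}\label{sec:gen}

We include a proof of the last part of Theorem~\ref{thm1} in the form needed here; compare \cite{Sch}.

\begin{proof}[Proof of Theorem~\ref{thm1} (last part)]
Fix $i<N$.

\step{Claim 1} The existence of a wall from $p_i$ to $0$ satisfying \eqref{H} is an open condition.

Let $\tilde W\in\mathcal W_N$ be $C^2_{\rm loc}$-close to $W$. Both gradients vanish at the wells, so $\nabla\tilde W(\gamma)-\nabla W(\gamma)$ is small in $L^2$. By \eqref{H} and contraction, there are small $\psi\in H^2$, orthogonal to $\gamma'$, and $\mu\in\R$ such that
\[
-(\gamma+\psi)''+\nabla\tilde W(\gamma+\psi)=\mu\gamma' .
\]
Multiplying by $(\gamma+\psi)'$ and integrating gives $\mu=0$. The new linearized operator is a small bounded perturbation of $\mathcal J$. So its spectrum below a fixed positive number consists of one simple eigenvalue. This eigenvalue is zero, because $(\gamma+\psi)'$ lies in the kernel.

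\step{Claim 2} The condition is dense among immiscible potentials.

By \cite{ZS}, the strict triangle inequalities imply that $\int\frac12|\gamma'|^2+W(\gamma)$ has a minimizer $\gamma$ among curves joining $p_i$ to $0$. Thus $\mathcal J\geqslant0$. Minimality makes $\gamma$ injective. The identity $|\gamma'|^2=2W(\gamma)$ and uniqueness for the ODE give $\gamma'\neq0$. Near $\gamma(0)$, the trace of $\gamma$ is therefore a smooth embedded arc. Let $\Theta$ be the squared distance to this arc, multiplied by a nonnegative cutoff that has small support and is positive at $\gamma(0)$. For $s>0$, the curve $\gamma$ is still a wall of $W+s\Theta$, and its linearized operator is $\mathcal J+s\nabla^2\Theta(\gamma)\geqslant0$.

Both summands are nonnegative. So an element $\psi$ of the kernel satisfies $\mathcal J\psi=0$ and has the form $f\gamma'$ near the origin. The Wronskian $\psi'\cdot\gamma'-\psi\cdot\gamma''$ is constant and vanishes at infinity, so $f'=0$. By uniqueness for the ODE, $\psi\in\R\gamma'$. For small $s$ the potential remains immiscible, since $W\leqslant W+s\Theta\leqslant(1+Cs)W$.

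We apply Claim 2 successively to $i=1,\dots,N-1$, using Claim 1 to retain the walls already obtained. When $m=1$ and $N=2$, immiscibility is vacuous and $\Theta=0$, so no perturbation is needed.
\end{proof}

\end{document}
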